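# When almost representations generate asymptotic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finitely presented group has Manuilov's property AGA if every sufficiently good almost representation is the start of a continuous asymptotic representation of small defect. We give a necessary and sufficient homological condition for AGA on a class containing all finitely presented subgroups of products of right-angled Artin groups, limit groups and finitely generated torsion-free nilpotent groups. For right-angled Artin groups the defect need never increase along the deformation. We also answer Manuilov's question whether torsion-free groups always have AGA: they do not. The main tool is a characterization of homotopy symmetric C\*-algebras that does not assume nuclearity.

## 1. Introduction

Let $G=\langle S\mid R\rangle$ be a finite presentation, and let $U_\infty=\bigcup_n U(n)$ with the operator norm. The *defect* of a tuple $\sigma\in U_\infty^S$ is
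$$d(\sigma)=\max_{r\in R}\|\sigma(r)-1\|.$$
Call $\sigma$ *$\delta$-extendable* if there is a continuous path $(\sigma_t)_{t\ge0}$ in $U_\infty^S$ with $\sigma_0=\sigma$, with $d(\sigma_t)\le\delta$ for all $t$, and with $d(\sigma_t)\to0$.

The group has **property AGA** if for every $\delta>0$ there is $\varepsilon>0$ such that every tuple of defect at most $\varepsilon$ is $\delta$-extendable. This does not depend on the presentation [M1, Lemma 5].

### Previous results

Manuilov [M1, Theorem 6] established AGA for free groups, finite groups, free abelian groups and orientable surface groups, and showed that free products preserve it. He gave a group without AGA. His argument depends on torsion, and he asked whether all torsion-free groups have AGA.

AGA also holds trivially for *matricially stable* groups, whose almost representations are close to true representations. Examples are finitely generated virtually free groups [ESS] and the Klein bottle group [ELP].

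Willett [Wil] and Bunke [Bu] have recently described almost representations of many groups in K-theoretic terms. So have Dadarlat–Glebe and Weinberger–Wu–Yu; see the comparison in [Wil, §1.1]. These results allow auxiliary direct summands, whereas AGA allows only trivial ones. They do not decide AGA: they apply to all torsion-free amenable groups, including the counterexample in Theorem C(3) below.

Let $I(G)$ be the augmentation ideal of the full group algebra $C^*(G)$. Dadarlat and Pennig [DP] characterized the *nuclear* C\*-algebras that are homotopy symmetric in the sense of Dadarlat and Loring [DL] (see §2). They deduced that $I(G)$ is homotopy symmetric for countable torsion-free nilpotent $G$. Without nuclearity, Shulman [Sh] proved a necessary condition, the MF property.

### New results

For an abelian group $L$, write $\overline L=L/\text{torsion}$. All right-angled Artin groups (RAAGs) are finitely generated.

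**Theorem A.** *Let $G$ be a finitely presented subgroup of a finite direct product of RAAGs, limit groups and finitely generated torsion-free nilpotent groups. Then*
$$G\text{ has AGA}\iff \overline{H_{2k}(G;\mathbb Z)}\text{ is free abelian for every }k.$$

The condition holds whenever $G$ has a finite classifying space. So AGA holds for finitely generated torsion-free nilpotent groups, limit groups, fundamental groups of compact special cube complexes (which embed in RAAGs [HW]), and all finite direct products of these. Free, free abelian and orientable surface groups are special cases. By [Ag], every cocompactly cubulated hyperbolic group has a finite-index subgroup with AGA.

Theorem A gives no explicit relation between $\varepsilon$ and $\delta$. For RAAGs we obtain the best possible one, $\delta=\varepsilon$.

**Theorem B.** *Give the RAAG of a graph with clique number $\omega$ its standard presentation. If $\varepsilon\le 1/(48\omega)$, every tuple of defect at most $\varepsilon$ is $\varepsilon$-extendable.*

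**Theorem C.** *There are torsion-free finitely presented groups without AGA of each of the following kinds:*

1. *a subgroup of a RAAG;*
2. *a hyperbolic group with a finite two-dimensional classifying space;*
3. *the fundamental group of a closed flat 6-manifold.*

**Theorem D.** *A finitely generated nilpotent group has AGA if and only if it is torsion-free or virtually cyclic.*

We also correct item 3 of Theorem 6 in the arXiv version of [M1]: AGA does not pass to subgroups of finite index (Remark 6.3).

The main new tool is Theorem 3.1, which characterizes homotopy symmetry for all separable C\*-algebras. It shows that homotopy symmetry of $I(G)$ passes to arbitrary subgroups, with no amenability or lifting hypothesis.

## 2. Conventions and quoted results

Let $\mathcal K$ denote the compact operators. For a C\*-algebra $B$, let $B^+$ be $B$ with a unit adjoined, and let $U(B)$ be the group of unitaries in $1+B$. Put
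$$B[0,1]=C([0,1],B),\qquad CB=C_0((0,1],B),\qquad \Sigma B=C_0((0,1),B),$$
$$QB=\ell^\infty(B)/c_0(B),\qquad \mathfrak AB=C_b([1,\infty),B)/C_0([1,\infty),B).$$

An *asymptotic morphism* from $A$ to $B$ is a \*-homomorphism $A\to\mathfrak AB$. A homotopy is a \*-homomorphism $A\to\mathfrak A(B[0,1])$. The set of homotopy classes is $[[A,B]]$. Replacing $\mathfrak A$ by $Q$ defines $[[A,B]]_{\mathbb N}$. For stable $B$, both are abelian monoids under direct sum.

A separable algebra $A$ is *homotopy symmetric* if the class of $\iota(a)=a\otimes e_{11}$ is invertible in $[[A,A\otimes\mathcal K]]$.

We use the following results.

**(F1)** If $A$ is homotopy symmetric, the natural map $[[A,B\otimes\mathcal K]]\to E(A,B)$ is bijective for every separable $B$ [DL].

**(F2)** The functor $E_*(A,-)$ has long exact sequences for all extensions of separable algebras [CH]. Say that $A$ *satisfies the UCT* if it is KK-equivalent to a separable commutative algebra. Then $E(A,-)=KK(A,-)$, and there is a natural exact sequence [Bl, §§23, 25]
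$$0\to\operatorname{Ext}(K_{*+1}A,K_*B)\to E(A,B)\to\operatorname{Hom}(K_*A,K_*B)\to0.$$

**(F3)** If $G$ is countable, torsion-free and has the Haagerup property, then $K_0(C^*(G))\cong K_0(BG)$ [HK]. Moreover $C^*(G)$, and hence $I(G)$, satisfies the UCT [Tu].

**(F4)** Countable subgroups of $\prod_{\mathbb N}\mathbb Z$ are free [Fu, §19]. So for a countable abelian group $L$, the group $\overline L$ is free if and only if every element of infinite order has nonzero image under some homomorphism $L\to\mathbb Z$.

Since $C^*(G)=I(G)^+$, the \*-homomorphisms $I(G)\to B$ correspond to group homomorphisms $G\to U(B)$. For finitely presented $G$, the defect makes sense on $U(B)^S$. We use three elementary observations.

* The defect is Lipschitz. Nearby tuples are joined by the short paths $u\exp(s\log u^*v)$.
* Paths $\sigma_t\in U(B)^S$ with $d(\sigma_t)\to0$ define asymptotic morphisms from $I(G)$ to $B$. Every asymptotic morphism arises this way: lift the generators and take polar parts for large $t$.
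* A path $[0,\infty)\to U(\mathcal K)$ starting in $U_\infty$ can be approximated, within any positive continuous function of $t$, by a path in $U_\infty$ with the same start. To see this, approximate at the nodes of a fine locally finite partition and interpolate by short paths.

## 3. Homotopy symmetry without nuclearity

**Theorem 3.1.** *A separable C\*-algebra $A$ is homotopy symmetric if and only if there exist*

* *C\*-algebras $D_n$ and maps $\theta_n:A\to CD_n$ that together define a \*-homomorphism $A\to\prod CD_n/\bigoplus CD_n$, and*
* *completely positive contractions $\Phi_n:D_n\to A^+$,*

*such that $\Phi_n(\theta_n(a)(1))\to a$ for every $a\in A$.*

Step 2 below uses the construction of Connes and Higson [CH]. Step 4 is a direct version of an argument of Thomsen [Th], which is also used in [DP].

*Proof.* Put $J=A\otimes\mathcal K$. If $\iota\oplus\eta$ is null-homotopic, restrict a null-homotopy to integer times. Take $D_n=M_2(J)$, and let $\Phi_n$ be compression to the upper left copy of $A$. This proves necessity.

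For sufficiency, fix a countable dense $\mathbb Q[i]$-\*-subalgebra $A_0\subset A$. Passing to the subalgebras generated by the elements $\theta_n(a)(s)$ with $a\in A_0$, we may assume each $D_n$ is separable.

**Step 1: dilation.** Let $p=1\otimes e_{11}$ in the multiplier algebra $\mathcal M(J)$. Apply Kasparov's Stinespring and stabilization theorems [Ka] to the unital extension of $\Phi_n$. They give \*-homomorphisms $\pi_n:D_n\to\mathcal M(J)$ with
$$p\,\pi_n(x)\,p=\Phi_n(x)\otimes e_{11}.$$
Let $M\subset\mathcal M(J)$ be the separable algebra generated by $J$ and all $\pi_n(D_n)$. Composing with $\pi_n$, regard $\theta_n$ as a map $A\to CM$.

The maps $a\mapsto\theta_n(a)(1)$ define a \*-homomorphism $\mu:A\to QM$ with $p\mu(a)p=\iota(a)$. As $\iota$ is multiplicative, $p\mu(a)^*(1-p)\mu(a)p=0$. Hence $\mu(a)p=\iota(a)$, and so
$$\mu(a)\iota(b)=\iota(ab).\tag{1}$$

**Step 2: cutting down to $J$.** Choose an approximate unit $(e_k)$ of $J$ that is quasicentral in $M$. For $f\in C_0(0,1]$ and $m\in M$, the commutators $[f(se_k),m]$ tend to $0$ uniformly in $s\in[0,1]$. Since $C_0(0,1]$ is nuclear, the formula
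$$f\otimes m\longmapsto\big(s\mapsto f(se_k)m\big)_k$$
defines a \*-homomorphism $\kappa:CM\to Q(CJ)$. Represent it by maps $\kappa_k:CM\to CJ$. Checking on elementary tensors gives
$$\kappa_k(x)(1)\,j\to x(1)j\qquad(x\in CM,\ j\in J).\tag{2}$$

Enumerate as $P_1,P_2,\dots$ the \*-polynomials over $\mathbb Q[i]$, without constant term, in variables indexed by $A_0$. Also enumerate $A_0\times A_0$. By contractivity of $\kappa$ and (2), we can choose $k(n)$ so that $\Psi_n=\kappa_{k(n)}\circ\theta_n$ satisfies
$$\|P_l(\Psi_n)\|\le\|P_l(\theta_n)\|+\tfrac1n,\qquad \big\|\big(\Psi_n(a)(1)-\theta_n(a)(1)\big)\iota(b)\big\|\le\tfrac1n$$
for $l\le n$ and for the first $n$ pairs $(a,b)$.

By the first inequality, $(\Psi_n)$ defines a contractive \*-homomorphism $A_0\to Q(CJ)$, which extends to $A$. Evaluating at $1$ gives a null-homotopic \*-homomorphism $\psi:A\to QJ$. By the second inequality and (1), $\psi(a)\iota(b)=\iota(ab)$. Taking adjoints gives $\iota(a)\psi(b)=\iota(ab)$.

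**Step 3: a discrete inverse.** These identities show that $\eta=\psi-\iota$ is a \*-homomorphism whose range is orthogonal to that of $\iota$. Let $R_s$ be the scalar rotation matrix of angle $s\in[0,\pi/2]$. Then
$$\operatorname{diag}(\iota,0)+R_s\operatorname{diag}(\eta,0)R_s^*$$
is a homotopy from $\psi\oplus0$ to $\iota\oplus\eta$. Thus $[\iota]+[\eta]=0$ in $[[A,J]]_{\mathbb N}$.

**Step 4: a continuous inverse.** In the gluings below, discrepancies that tend to zero are removed by linear interpolation.

The index shift $n\mapsto n+1$ is an endomorphism of $[[A,J]]_{\mathbb N}$ fixing $[\iota]$. So it fixes the inverse $[\eta]$. Concatenating the terms of a homotopy from $\eta$ to its shift gives $\tilde\eta:A\to\mathfrak AJ$ whose restriction to the integers is $\eta$. It suffices to prove that $\alpha=\iota\oplus\tilde\eta$ is invertible in $[[A,J]]$.

The restriction of $\alpha$ to the integers is null-homotopic. Gluing on a null-homotopy gives a \*-homomorphism $A\to C_b(Z,J)/C_0(Z,J)$, where
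$$Z=([1,\infty)\times\{0\})\cup(\mathbb N\times[0,1]).$$
It vanishes on $\mathbb N\times\{1\}$. Retract each square $[n,n+1]\times[0,1]$ onto its three sides in $Z$. Pulling back gives a homotopy from $\alpha$ to an asymptotic morphism $\beta$ that vanishes at the integers. Thus $\beta$ takes values in $Q(\Sigma J)\subset\mathfrak AJ$.

Let $\tau$ be the automorphism of $\Sigma J$ that reverses the interval. The \*-homomorphism $\mathrm{id}\oplus\tau$ is null-homotopic. Applying this null-homotopy termwise gives $[\beta]+[\tau\beta]=0$. ∎

Let $\mathcal H$ be the class of countable groups $G$ for which $I(G)$ is homotopy symmetric.

**Theorem 3.2.** *The class $\mathcal H$ is closed under subgroups and finite direct products. If $H\in\mathcal H$ and $L\le H$ is any subgroup, then $\mathcal H$ contains*
$$\langle H,t\mid tl=lt\ \ (l\in L)\rangle.\tag{3}$$

*Proof.* *Subgroups.* Let $H\le G\in\mathcal H$, and take data $(\theta_n,\Phi_n)$ for $I(G)$ as in Theorem 3.1. Restrict $\theta_n$ to $I(H)$, and compose $\Phi_n$ with the canonical conditional expectation $C^*(G)\to C^*(H)=I(H)^+$. This gives data for $I(H)$.

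*Products.* After adjoining units, data for $I(G)$ consist of pointwise bounded maps $\rho_n:G\to1+CD_n$ that are asymptotically unitary and multiplicative, together with unital completely positive maps $\Phi_n:D_n^+\to C^*(G)$ such that $\Phi_n(\rho_n(g)(1))\to g$.

Given such data for $G$ and $G'$, let $D_n''$ be the kernel of the canonical character of $D_n^+\otimes_{\max}(D_n')^+$. The paths $s\mapsto\rho_n(g)(s)\otimes\rho_n'(g')(s)$ and the maps $\Phi_n\otimes_{\max}\Phi_n'$ are data for $G\times G'$. Here we use $C^*(G\times G')=C^*(G)\otimes_{\max}C^*(G')$.

*The group (3).* Call it $G$. Let $j:H\to G$ be the inclusion, $r:G\to H$ the retraction killing $t$, and $\alpha$ the automorphism that fixes $H$ and inverts $t$. The formulas
$$h\mapsto\operatorname{diag}(h,h),\qquad t\mapsto\operatorname{diag}(t,1)\,R_s\operatorname{diag}(1,t^{-1})R_s^*$$
define a path of homomorphisms $G\to U(M_2(I(G)))$. Its endpoints give
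$$[\iota]+[\alpha]=2[jr]\quad\text{in }[[I(G),I(G)\otimes\mathcal K]].$$
The class $[jr]$ is the image of the invertible class $[\iota_{I(H)}]$ under a homomorphism of monoids. So $[jr]$ is invertible, and hence so is $[\iota]$. ∎

**Corollary 3.3.** *Every group in Theorem A lies in $\mathcal H$, has the Haagerup property, and has a countable finite-dimensional classifying space.*

*Proof.* All three properties pass to subgroups and finite products, so it suffices to treat the factors.

RAAGs arise from the trivial group by finitely many extensions (3), one for each vertex. Limit groups embed in groups that arise in the same way [KM]. Each such extension raises the dimension of a classifying space by at most one. Finitely generated torsion-free nilpotent groups lie in $\mathcal H$ by [DP], and are classified by nilmanifolds.

Finally, the Haagerup property holds for amenable groups. It holds for RAAGs, which act properly on CAT(0) cube complexes. It holds for limit groups by [GHW], since they embed in $SL_2(\mathbb C)$. ∎

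## 4. The criterion for AGA

**Theorem 4.1.** *Let $G\in\mathcal H$ be finitely presented, and suppose $A=I(G)$ satisfies the UCT. Then $G$ has AGA if and only if $\overline{K_0(A)}$ is free abelian.*

*Proof.* We use the following notation in both directions. Given a separable subalgebra $D\subset Q\mathcal K$, let $B$ be its preimage in $\ell^\infty(\mathcal K)$, and put $J=c_0(\mathcal K)$. This gives an extension of separable algebras
$$0\to J\to B\xrightarrow{\,q\,}D\to0.$$
We also write $q$ for its stabilization. An element $b\in B\otimes\mathcal K$ has coordinates $b_n\in\mathcal K\otimes\mathcal K$, and $\|q(b)\|=\limsup\|b_n\|$.

**Sufficiency.** Suppose $\overline{K_0(A)}$ is free. Then $K_0(A)$ is the direct sum of a free group and a torsion group $T$.

We first claim that $q_*:E(A,B)\to E(A,D)$ is onto for every $D$. Let $y\in E_1(A,J)$ lie in the image of the boundary map. Each coordinate map $J\to\mathcal K$ extends to $B$, so by exactness it kills $y$. The UCT reads
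$$0\to\operatorname{Ext}\Big(K_0A,\bigoplus\mathbb Z\Big)\to E_1(A,J)\to\operatorname{Hom}\Big(K_1A,\bigoplus\mathbb Z\Big)\to0.$$
The left term is naturally $\operatorname{Hom}(T,\bigoplus\mathbb Q/\mathbb Z)$. So elements of both outer terms are detected by their coordinates. By naturality $y=0$, which proves the claim.

Suppose AGA fails. Then there are $\delta>0$ and tuples $\sigma_n\in U_\infty^S$ with $d(\sigma_n)\to0$, none of which is $\delta$-extendable. They define a \*-homomorphism $\varphi:A\to Q\mathcal K$. Take $D=\varphi(A)$, and put
$$\hat\sigma=1+(\sigma_n-1)_n\otimes e_{11}\in U(B\otimes\mathcal K)^S.$$

By the claim and (F1) for $B$, there is an asymptotic morphism $\psi$ from $A$ to $B\otimes\mathcal K$ with $q_*[\psi]=[\varphi]$. By (F1) for $D$, the composite $q\psi$ is homotopic to $\varphi\otimes e_{11}$. Represent $\psi$ by a path $v_t\in U(B\otimes\mathcal K)^S$.

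Fix a large time $t_0$ such that $d(v_t)<\delta/2$ for $t\ge t_0$. Evaluate the homotopy at $t_0$ and correct its endpoints by short paths. If $t_0$ is large enough, this gives a path in $U(D\otimes\mathcal K)^S$ from $q(\hat\sigma)$ to $q(v_{t_0})$, of defect less than $\delta/2$.

Paths of unitaries lift along surjections. So this path lifts to a path $(w_s)_{s\in[0,1]}$ in $U(B\otimes\mathcal K)^S$ with $w_0=\hat\sigma$. By compactness of $[0,1]$,
$$\limsup_n\ \sup_s\, d((w_s)_n)<\delta/2.$$
Also $\|(w_1)_n-(v_{t_0})_n\|\to0$.

For large $n$, concatenate the path $(w_s)_n$, a short path to $(v_{t_0})_n$, and the path $(v_t)_n$ for $t\ge t_0$. The result has defect at most $3\delta/4$, and its defect tends to $0$. Under a suitable unitary identification $\ell^2\otimes\ell^2\cong\ell^2$, it starts at $\sigma_n$. Approximating it by a path in $U_\infty^S$ shows that $\sigma_n$ is $\delta$-extendable. This is a contradiction.

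**Necessity.** Suppose $\overline{K_0(A)}$ is not free. By (F4), some $x\in K_0(A)$ of infinite order is killed by every homomorphism $K_0(A)\to\mathbb Z$.

Write $x=[p]-[p_0]$, where $p\in M_m(C^*(G))$ is a projection with scalar part $p_0$. Lift $p$ to a self-adjoint $h\in M_m(C^*(F))$, where $F$ is free on $S$. Then $h^2-h$ lies in the closed ideal generated by the elements $r-1$, $r\in R$. So there is $\delta>0$ such that $\|\sigma(h^2-h)\|<1/4$ for every C\*-algebra $C$ and every $\sigma\in U(C)^S$ with $d(\sigma)\le\delta$. For such $\sigma$, put
$$\operatorname{ind}(\sigma)=[1_{(1/2,\infty)}(\sigma(h))]-[p_0]\in K_0(C).$$

This index is natural in $C$, and it is constant along paths of defect at most $\delta$. If $\sigma_t$ represents an asymptotic morphism $\psi$, then $\operatorname{ind}(\sigma_t)=\psi_*(x)$ for large $t$. By the choice of $x$, every $\delta$-extendable tuple has index $0$. It therefore suffices to find, for each $\varepsilon\in(0,\delta)$, a tuple in $U_\infty^S$ of defect less than $\varepsilon$ and nonzero index.

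Write $K_0(A)$ as an increasing union of finitely generated subgroups $L_n$ containing $x$. Choose homomorphisms $f_n:L_n\to\mathbb Z$ with $f_n(x)\ne0$. Together they define a homomorphism
$$f:K_0(A)\to\prod\mathbb Z\Big/\bigoplus\mathbb Z=K_0(Q\mathcal K),\qquad f(x)\neq0.$$
The identification holds because coordinate ranks give $K_0(\ell^\infty(\mathcal K))=\prod\mathbb Z$, and $K_1(J)=0$.

Since $K_0(A)$ is countable and K-theory is continuous, $f$ factors through $K_0(D)$ for some separable $D\subset Q\mathcal K$. By (F2) and (F1), the factorization is induced by an asymptotic morphism from $A$ to $D\otimes\mathcal K$. At a large time we obtain $v\in U(D\otimes\mathcal K)^S$ with $d(v)<\varepsilon$ whose index maps to $f(x)$.

Lift $v$ to a tuple in $1+B\otimes\mathcal K$, replace finitely many coordinates by $1$, and take polar parts. This gives a lift $w\in U(B\otimes\mathcal K)^S$ with $d(w)<\varepsilon$. By naturality, the sequence $(\operatorname{ind}(w_n))_n$ represents $f(x)\neq0$. So some $w_n$ has nonzero index. After identifying $\mathcal K\otimes\mathcal K$ with $\mathcal K$, a small perturbation of $w_n$ is the required tuple. ∎

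**Lemma 4.2.** *Let $X$ be a connected, countable, finite-dimensional CW complex. Then $\overline{K_0(X)}$ is free if and only if $\overline{H_{\rm ev}(X;\mathbb Z)}$ is free.*

*Proof.* The Chern character identifies $K_0(X)\otimes\mathbb Q$ with $V=H_{\rm ev}(X;\mathbb Q)$. Let $\mathcal F$ be the set of functionals on $V$ pulled back from $H_{\rm ev}(Y;\mathbb Q)$ along some map from $X$ to a finite complex $Y$.

The groups $K_0(Y)$ and $H_{\rm ev}(Y;\mathbb Z)$ are finitely generated. So every element of $\mathcal F$ has a positive integer multiple that is integer-valued on both $K_0(X)$ and $H_{\rm ev}(X;\mathbb Z)$.

Conversely, by the universal coefficient theorems (see [Yo] for K-theory), any homomorphism from either group to $\mathbb Z$ is given by pairing with a K-theory or cohomology class. That class is represented by a map from $X$ to a component of $\mathbb Z\times BU$, or to a component of $\prod_{2k\le\dim X}K(\mathbb Z,2k)$. These spaces have models with finite skeleta. By cellular approximation, the corresponding functional lies in $\mathcal F$.

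By (F4), each of the two freeness conditions therefore says that $\mathcal F$ separates the points of $V$. ∎

**Proof of Theorem A.** By Corollary 3.3 and (F3), Theorem 4.1 applies, and $K_0(BG)\cong\mathbb Z\oplus K_0(I(G))$. Now apply Lemma 4.2 to $BG$. ∎

## 5. Proof of Theorem B

This proof is elementary and independent of §§3–4. It uses Cuntz's rotation trick [Cu] and an interpolation in the spirit of [M2].

Write $[a,b]=ab-ba$. The defect of $\sigma=(\sigma_v)$ is the maximum of $\|[\sigma_v,\sigma_w]\|$ over the edges $vw$. The *support* of $\sigma$ is $\{v:\sigma_v\ne1\}$.

Let $M_\varepsilon$ be the set of finite-dimensional tuples of defect at most $\varepsilon$, modulo adding trivial summands and modulo paths of defect at most $\varepsilon$. It is an abelian monoid under direct sum. Replacing the $v$-coordinate by $1$ defines an endomorphism $P_v$ of $M_\varepsilon$.

**Step 1: $M_\varepsilon$ is a group for every $\varepsilon$.** Let $\sigma'$ be $\sigma$ with $\sigma_v$ replaced by $\sigma_v^*$. In $\sigma\oplus\sigma'$, deform the $v$-coordinate through the unitaries
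$$\begin{pmatrix}\sigma_v\cos s&-\sin s\\ \sin s&\sigma_v^*\cos s\end{pmatrix},\qquad 0\le s\le\pi/2,$$
and then through scalar $2\times2$ unitaries to $1$. The commutators with $\operatorname{diag}(\sigma_w,\sigma_w)$ do not increase. Thus $[\sigma]+[\sigma']=2P_v[\sigma]$. By induction on the size of the support, $[\sigma]$ is invertible.

**Step 2: non-adjacent vertices.** Let $v\ne w$ be non-adjacent. In $\sigma\oplus P_vP_w\sigma$, conjugate only the $v$-coordinate by $R_s$. Each neighbour $x$ of $v$ has coordinate $\operatorname{diag}(\sigma_x,\sigma_x)$, so the defect does not change. Hence
$$[\sigma]+P_vP_w[\sigma]=P_v[\sigma]+P_w[\sigma].\tag{4}$$

**Step 3: doubling.** Let $\tau$ be supported in a clique $W$, with defect at most $\eta\le1$. Write $c_{wx}=\|[\tau_w,\tau_x]\|$. Fix $v\in W$ and $s\in[0,1/2]$. For $w\ne v$, put
$$a_w=\tau_w,\qquad b_w=\tau_v^*\tau_w\tau_v,\qquad y_w=(1-s)a_w+sb_w.$$
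Then $\|a_w-b_w\|=c_{vw}\le\eta$, and
$$y_w^*y_w=1-s(1-s)(a_w-b_w)^*(a_w-b_w).$$
So $y_w$ is an invertible contraction, and its unitary polar part $m_w$ satisfies $\|m_w-y_w\|\le s\eta^2$.

Define a tuple $\Delta_{v,s}\tau$, again supported in $W$, by
$$v\mapsto\begin{pmatrix}0&\tau_v\\1&0\end{pmatrix},\qquad w\mapsto\begin{pmatrix}a_w&0\\0&m_w\end{pmatrix}\quad(w\neq v).$$
It depends continuously on $(s,\tau)$. Denote its commutator norms by $c'$. Direct multiplication gives
$$c'_{vw}=\max(\|m_w-a_w\|,\|m_w-b_w\|)\le(1-s)c_{vw}+s\eta^2.\tag{5}$$
For $w,x\ne v$ we have the identity
$$[y_w,y_x]=(1-s)[a_w,a_x]+s[b_w,b_x]-s(1-s)[a_w-b_w,\,a_x-b_x].$$
Its norm is at most $c_{wx}+2s\eta^2$. Replacing $y$ by $m$ costs at most $4s\eta^2$. Therefore
$$c'_{wx}\le c_{wx}+6s\eta^2.\tag{6}$$

At $s=0$, the $v$-coordinate is $\operatorname{diag}(\tau_v,1)$ times the scalar flip matrix, and the other coordinates are $\operatorname{diag}(\tau_w,\tau_w)$. Deforming the flip to $1$ through scalar unitaries does not change the defect. So if $d(\tau)\le\varepsilon$, then
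$$[\Delta_{v,0}\tau]=(1+P_v)[\tau]\quad\text{in }M_\varepsilon.\tag{7}$$

**Step 4: reducing the defect.** Let $\varepsilon\le1/(48\omega)$, and let $N$ be the image of $M_{3\varepsilon/4}$ in $M_\varepsilon$. By Step 1, $N$ is a subgroup. We prove that every $[\sigma]$ lies in $N$, by induction on the size of the support $W$ of $\sigma$. The empty support is trivial. If $W$ is not a clique, the claim follows from (4).

If $W$ is a clique, apply $\Delta_{v,s}$ successively for all $v\in W$, with the same $s$. Call the result $\sigma^s$. As long as the defects are at most $2\varepsilon$, each step adds at most $24s\varepsilon^2$ to each commutator norm. The total addition is at most $24\omega s\varepsilon^2\le s\varepsilon/2$, so the defects do stay at most $2\varepsilon$. By (5), the bound for each pair is also multiplied by $1-s$ at least once. Hence
$$d(\sigma^s)\le(1-s)\varepsilon+s\varepsilon/2=(1-s/2)\varepsilon.$$
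Using (7), we obtain
$$\prod_{v\in W}(1+P_v)[\sigma]=[\sigma^0]=[\sigma^{1/2}]\in N.$$
Every term on the left other than $[\sigma]$ has smaller support. So $[\sigma]\in N$.

Thus every tuple of defect at most $\varepsilon$ is joined, through tuples of defect at most $\varepsilon$, to one of defect at most $3\varepsilon/4$. Repeat with $(3/4)^n\varepsilon$ in place of $\varepsilon$, and concatenate the paths. ∎

## 6. Groups without AGA

### A subgroup of a RAAG

**Proof of Theorem C(1).** Let $\pi$ be the group of the hyperbolic two-bridge knot $5_2$, and put $\Lambda=\mathbb Z[t^{\pm1}]$. The Alexander module of this knot is
$$H_1(\pi;\Lambda)=\Lambda/(2t^2-3t+2).$$
This ring is nonzero and has no additive torsion, and $2(t+t^{-1}-1)=1$ in it. So it contains $\mathbb Z[1/2]$.

Map $F_2\times F_2\times F_2\times\pi$ to $\mathbb Z$ by sending each free generator to $1$ and abelianizing $\pi$. Let $G_0$ be the kernel. It surjects onto $\pi$, with kernel Stallings' finitely presented group $\ker(F_2^3\to\mathbb Z)$ (see [BB]). Hence $G_0$ is finitely presented.

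The homology of $G_0$ is computed by the tensor product, over $\Lambda$, of the chain complexes of the infinite cyclic covers of the four factors. For each $F_2$ this complex is
$$\Lambda^2\xrightarrow{(t-1,\;t-1)}\Lambda.$$
It has a direct summand $\Lambda$ concentrated in degree one. So $H_1(\pi;\Lambda)$ is a direct summand of $H_4(G_0;\mathbb Z)$.

By Wise [W2], $\pi$ has a finite-index subgroup $\pi'$ that embeds in a RAAG. Then $G=G_0\cap(F_2^3\times\pi')$ has finite index in $G_0$ and embeds in a RAAG. The transfer $H_4(G_0;\mathbb Z)\to H_4(G;\mathbb Z)$ has torsion kernel. So $\overline{H_4(G;\mathbb Z)}$ contains $\mathbb Z[1/2]$ and is not free. By Theorem A, $G$ does not have AGA. ∎

### Nilpotent groups

The next proof uses the winding number of Kazhdan and Exel–Loring, and projective representations as in [Gl].

**Proposition 6.1.** *A finitely generated nilpotent group $G$ that has torsion and is not virtually cyclic does not have AGA. In particular, $\mathbb Z/2\times\mathbb Z^2$ does not.*

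*Proof.* The torsion subgroup $T$ is finite and normal. It contains a central element $z$ of prime order $p$. Put $\zeta=e^{2\pi i/p}$.

The nilpotent group $G/T$ is not virtually cyclic, so its first Betti number is at least two. Hence $H_2(G/T;\mathbb Q)\ne0$, since otherwise $G/T$ would contain a nonabelian free group [St].

Let $S\ni z$ be a finite generating set, let $F$ be free on $S$, and put $N=\ker(F\to G/T)$. By Hopf's formula, some $w\in N\cap[F,F]$ has infinite order modulo $[F,N]$. Replacing $w$ by a power, we may assume it is trivial in $G$. Choose the relators $R$ to include $w$, $z^p$, and the commutators of $z$ with all generators.

We use the following fact. A finite-order character $\chi$ of a central subgroup of a finitely generated nilpotent group is the scalar action in some finite-dimensional unitary representation. Indeed, divide by $\ker\chi$, pass by residual finiteness to a finite quotient in which the resulting finite central subgroup embeds, and induce.

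This fact gives a representation $\rho$ of $G$ with $\rho(z)=\zeta$. Next, $F/[F,N]$ is finitely generated nilpotent, and $Z=N/[F,N]$ is a finitely generated central subgroup. Choose a homomorphism $\ell:Z\to\mathbb Z$ with $\ell(w)\ne0$. Let $\pi_k$ be a finite-dimensional unitary representation of $F/[F,N]$ in which $Z$ acts by $\exp(2\pi i\ell/k)$.

For large $k$, the tuple $\sigma=\pi_k\otimes\rho\in U(n)^S$ has arbitrarily small defect. On $\mathbb C^n$, the operator $\sigma(z)$ is a scalar close to $\zeta$, and $\sigma(w)$ is a scalar $\lambda\ne1$ close to $1$.

Suppose a path $\sigma_t$ shows that $\sigma$ is $\delta$-extendable, where $\delta$ is small in terms of the presentation alone. The spectrum of $\sigma_t(z)$ stays near the $p$-th roots of unity. So its spectral projection $P_t$ near $\zeta$ is continuous in $t$ and has constant rank $n$. The resolvent integral shows that $P_t$ commutes with each $\sigma_t(s)$ up to $O(d(\sigma_t))$, with constants depending only on the presentation.

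The compressions $P_t\sigma_t(s)P_t$ are therefore invertible on the range of $P_t$. Let $y_t$ be the word $w$ evaluated on them. Then $\|y_t-1\|=O(d(\sigma_t))$, and $\det y_t=1$ because $w\in[F,F]$. So $\operatorname{Tr}\log y_t$ is continuous with values in $2\pi i\mathbb Z$, hence constant. It tends to $0$, because the rank is fixed. But at $t=0$ it equals $n\log\lambda\neq0$, a contradiction. ∎

**Proof of Theorem D.** The torsion-free groups have AGA by Theorem A. The virtually cyclic ones are matricially stable [ESS], so they have AGA. Proposition 6.1 covers all other cases. ∎

### Hyperbolic and flat examples

**Lemma 6.2.** *Let $G$ be finitely presented, and let $N$ be a finitely generated normal subgroup with finite abelianization. If $G$ has AGA, then so does $G/N$.*

*Proof.* Choose a presentation $\langle S\mid R\rangle$ of $G$ in which a subset $S_0\subset S$ generates $N$. For some $m\ge1$, each $a\in S_0$ satisfies $a^m=w_a$, where $w_a$ is a product of commutators of words in $S_0$. Include these relations in $R$. Put
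$$\mu(\sigma)=\max_{a\in S_0}\|\sigma(a)-1\|.$$
The defect for the presentation $G/N=\langle S\mid R\cup S_0\rangle$ is $\max(d,\mu)$.

For unitaries, $\|uvu^*v^*-1\|\le2\|u-1\|\|v-1\|$. So $\|\sigma(w_a)-1\|\le C\mu(\sigma)^2$ for a constant $C\geq1$. Also, functional calculus gives $\|u-1\|\le\|u^m-1\|$ whenever $\|u-1\|\le1/m$. Hence $\mu\le1/m$ implies $\mu\le d+C\mu^2$. With $c=\min(1/m,1/(2C))$, we get
$$\mu(\sigma)\le c\ \Longrightarrow\ \mu(\sigma)\le2d(\sigma).\tag{8}$$

Let $\delta<c/2$, and let $\varepsilon\le\delta$ be supplied by AGA for $G$. If $\max(d(\sigma),\mu(\sigma))\le\varepsilon$, extend $\sigma$ to a path $\sigma_t$ with $d(\sigma_t)\le\delta$ and $d(\sigma_t)\to0$. By (8), $\mu(\sigma_t)$ never equals $c$. By continuity it stays below $c$, so $\mu(\sigma_t)\le2d(\sigma_t)$ for all $t$. Thus $\sigma$ is $2\delta$-extendable for $G/N$. ∎

**Proof of Theorem C(2).** We add two relators to Rips' construction [Ri]. Take a finite presentation $\langle X\mid R\rangle$ of $\mathbb Z/2\times\mathbb Z^2$ with reduced relators. Adjoin generators $a,b$. For a large integer $M$, put
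$$W_j=\prod_{l=jM+1}^{(j+1)M}ab^l\qquad(j\ge1).$$
Define $G$ by the following relations. First, $W_1=W_2=1$. Second, each of the finitely many words
$$r\in R,\qquad x^{\pm1}ax^{\mp1},\qquad x^{\pm1}bx^{\mp1}\qquad(x\in X)$$
is set equal to its own word $W_j$, with $j=3,4,\dots$.

Each word $ab^la$ occurs at most once among the cyclic relators and their inverses. So pieces have length $O(M)$, and no relator is a proper power. All relators have length at least $M^2$. For large $M$ the presentation therefore satisfies $C'(1/6)$. Thus $G$ is torsion-free and hyperbolic, with aspherical presentation complex.

The subgroup $N=\langle a,b\rangle$ is normal, with quotient $\mathbb Z/2\times\mathbb Z^2$. The exponent-sum vectors of $W_1$ and $W_2$ are linearly independent, so $N$ has finite abelianization. By Proposition 6.1 and Lemma 6.2, $G$ does not have AGA. ∎

**Proof of Theorem C(3).** Let $P$ be the Hantzsche–Wendt group. It is torsion-free and virtually $\mathbb Z^3$, with abelianization $(\mathbb Z/4)^2$. Let it act on $\mathbb Z$ through a surjection onto $\{\pm1\}$, and put
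$$G=(\mathbb Z\rtimes P)\times\mathbb Z^2.$$
This group is torsion-free and virtually $\mathbb Z^6$, so it is the fundamental group of a closed flat 6-manifold. The normal subgroup $N=2\mathbb Z\rtimes P$ has abelianization $\mathbb Z/2\oplus(\mathbb Z/4)^2$, and $G/N=\mathbb Z/2\times\mathbb Z^2$. Again Proposition 6.1 and Lemma 6.2 apply. ∎

**Remark 6.3.** Let $K$ be the Klein bottle group, which is matricially stable [ELP]. Then $K\times\mathbb Z/2$ is matricially stable too. To see this, perturb the central generator to a self-adjoint unitary, compress the other generators to its two eigenspaces, take polar parts, and apply stability of $K$ on each eigenspace. Hence $K\times\mathbb Z/2$ has AGA. Its index-two subgroup $\mathbb Z^2\times\mathbb Z/2$ does not, by Proposition 6.1. So AGA does not pass to finite-index subgroups.
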